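# The Mellin Transformation in the Spectral Parameter, Algebraic Solutions of the Higher Order Sixth Painlevé Equations, and a New Special Point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct algebraic solutions of the higher order sixth Painlevé equations (the Fuji–Suzuki–Tsuda systems) from contiguity relations of a Heun equation. In every matrix dimension $k\ge 11$ we obtain one-parameter families none of whose Bäcklund transforms is an $RS$-pull-back or has finite or imprimitive monodromy. Thus Kitaev's conjecture, which holds in dimension two, does not extend to this hierarchy. We also find a family of transcendental solutions of the sixth Painlevé equation with elementary monodromy which cannot be reached by $RS$- and Okamoto transformations.

**Mathematics Subject Classification:** 34M55, 34M56, 33E17

## 1. Introduction

An $RS$-transformation pulls a linear ODE back along a rational map and then removes the apparent singularities by Schlesinger transformations. Kitaev [K] gave two applications of this operation to special functions of the isomonodromy type (SFITs).

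- Families of rational maps produce algebraic solutions of the sixth Painlevé equation, $P_6$. He conjectured that, together with the classical solutions and Okamoto's symmetries, they account for all algebraic solutions.
- Rigid maps produce *special points*, at which certain transcendental solutions of $P_6$ have computable monodromy.

In matrix dimension two the first application is well understood. Lisovyy and Tykhyy [LT] confirmed the conjecture, and Diarra [D] classified pull-backs for Garnier systems. The work of Lam, Landesman and Litt [LLL] and of Bronstein and Maret [BM] completed the classification for those systems. The authors of [LLL] ask how far such a description persists in higher dimension. For the second application, the relevant rational maps are classified in [AK, VF, HV]; see also [KO].

The closest relative of $P_6$ in dimension $k$ describes the isomonodromy deformations of

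$$\frac{d\Psi}{d\lambda}=\Big(\frac{A_0}{\lambda}+\frac{B_1C_1}{\lambda-z_1}+\frac{B_2C_2}{\lambda-z_2}\Big)\Psi ,\tag{1}$$

where the $B_i$ are columns and the $C_i$ are rows. The time is $w=z_1/z_2$. When the residues at $0$ and $\infty$ have simple spectrum, this is the Fuji–Suzuki–Tsuda system of order $2k-2$ [FS, Ts, GIL]. For $k=2$ it is $P_6$.

In Section 2 we show that the Mellin transformation exchanges algebraic solutions of this hierarchy with contiguity relations of $2\times2$ systems. The underlying duality is of the kind introduced by Harnad [H], and for $k=2$ it gives a known difference Lax pair, see [OR]. What is new is its use to produce solutions.

In Section 3 we apply it to an Okamoto transform of a special-point solution and obtain algebraic solutions for all $k\ge11$. In Section 4 we prove that they lie outside the known sources (Theorem 1). In Section 5 we give a family of special solutions of $P_6$ at $t=(1\pm3\sqrt{-7})/2$ that is not of $RS$ type (Theorem 2).

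We do not classify the algebraic solutions of the hierarchy. The Bäcklund transformations in Theorem 1 are those listed in Section 2, which preserve the form (1).

## 2. The Mellin Transformation of SFITs

Let $K$ be a field of algebraic functions of $x$, and let a dot denote $d/dx$. We call (1) an *algebraic solution* if its data lie in $K$, $w$ is not constant, and (1) is compatible with

$$\dot\Psi=\Big(H-\sum_i\frac{\dot z_iB_iC_i}{\lambda-z_i}\Big)\Psi$$

for some $H\in gl_k(K)$. Let $B$ be the matrix with columns $B_i$ and $C$ the matrix with rows $C_i$. Put

$$Z=\mathrm{diag}(z_1,z_2),\quad E=Z^{-1}\dot Z,\quad P=CB,\quad G(s)=1+C(s+A_0)^{-1}B .$$

The triple $(A_0,B,C)$ is *minimal* if the columns of the matrices $A_0^jB$ span $K^k$, and so do the rows of the matrices $CA_0^j$. Irreducible systems give minimal triples.

**Proposition 1.** *Let the triple be minimal and $w$ non-constant. Then (1) is an algebraic solution if and only if, for some $F\in gl_2(K)$, the pair*

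$$\dot Y(s)=(sE+F)Y(s),\qquad G(s)Y(s)=Z\,Y(s-1)\tag{2}$$

*is compatible.*

*Proof.* The pair is compatible exactly when

$$\dot G=(sE+ZFZ^{-1})G-G(sE+F).\tag{3}$$

The Schlesinger equations for (1) read

$$\dot A_0=[H+BEC,A_0],\quad \dot B=HB+A_0BE+BW,\quad \dot C=-CH-ECA_0-WC.\tag{4}$$

Here the diagonal of $W$ is arbitrary, and $W_{ij}=\omega P_{ij}$ for $i\ne j$, with $\omega=(\dot z_1-\dot z_2)/(z_1-z_2)$.

Put $R=(s+A_0)^{-1}$ and $g=G-1$. Then

$$CA_0RB=P-sg,\qquad CR[BEC,A_0]RB=gEP-PEg.$$

When $G$ is differentiated by means of (4), the terms with $H$ cancel, and these identities give

$$\dot G=(sE+PE-W)G-G(sE+EP-W).$$

Set $F=EP-W$. Since $\dot z_1-\omega z_1=\dot z_2-\omega z_2$, we have $PE-W=ZFZ^{-1}$. This is (3).

Conversely, the constant term of (3) at $s=\infty$ is $ZFZ^{-1}-F=PE-EP$. It fixes the off-diagonal part of $F$, so $F=EP-W$ with $W$ as above. Hence the actual derivative of the triple and the right-hand sides of (4) with $H=0$ produce the same $\dot G$.

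Minimal triples with the same $G$ are conjugate. This is Kalman's uniqueness theorem, which we apply over $K[\varepsilon]/(\varepsilon^2)$. The two derivatives therefore differ by $([H,A_0],HB,-CH)$ for some $H$. ∎

Let $\mathcal F$ be the local system of solutions of (1). Suppose that it is irreducible, with pseudo-reflections at $z_1$ and $z_2$. Its *Mellin family* is

$$V_s(\mathcal F)=H^1(\mathbb C^*,\,j_*\mathcal F\otimes\lambda^s),$$

where $j$ is the inclusion of $\mathbb C^*\setminus\{z_1,z_2\}$. This space has dimension two for every $s$. For an algebraic solution it is a local system on a finite cover of the punctured $w$-line.

By a *Bäcklund transformation* we mean any composition of the following:

- Schlesinger transformations;
- multiplication by a power of $\lambda$;
- the inversion $\lambda\mapsto1/\lambda$, and passage to the dual system;
- the Euler transformation (middle convolution [Ka, DR]) with respect to the points $0,z_1,z_2$.

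The last operation is the analogue of Okamoto's symmetry, and it may change $k$. On Mellin transforms it acts by a shift of $s$ and multiplication by a beta function. Hence a Bäcklund transformation changes the Mellin family only by a projective equivalence and a substitution $s\mapsto\pm s+s_0$.

**Lemma 2.** *In the situation of Proposition 1, assume the following.*

1. *The numbers $\mu_i=C_iB_i$ are not integers.*
2. *No eigenvalue of $A_0$ is congruent modulo $\mathbb Z$ to an eigenvalue of $A_0+BC$.*
3. *For generic $s$, the differential system in (2) is irreducible on every finite cover.*

*Then $\mathcal F$ is irreducible, and for generic $s$ the solutions of that system form $V_s(\mathcal F)$.*

*Proof.* Put $\psi_i=C_i\Psi/(\lambda-z_i)$. Equations (1) and (4) give

$$\dot\psi_i+\dot z_i\partial_\lambda\psi_i=-E_{ii}\frac{C_iA_0\Psi}{\lambda}-(W\psi)_i,\qquad \frac{C_iA_0\Psi}{\lambda}=\partial_\lambda\big((\lambda-z_i)\psi_i\big)-(P\psi)_i .$$

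Thus $\dot\psi=-E\,\partial_\lambda(\lambda\psi)+F\psi$, and the integrals $Y=\int\lambda^s\psi\,d\lambda$ over twisted cycles solve $\dot Y=(sE+F)Y$.

If $\Psi$ is holomorphic at $z_i$, so is $\psi$. The integrals therefore depend only on the class of the cycle in $V_s(\mathcal F)$.

Now take the loop from $0$ around $z_i$, with the solution $\Psi\sim(\lambda-z_i)^{\mu_i}B_i$. As $s\to+\infty$, the integral is asymptotic to a non-zero multiple of $z_i^ss^{-\mu_i}$ times the $i$-th unit vector. These two integrals are independent, which identifies the solution space with $V_s(\mathcal F)$.

By assumption 2, no composition factor of $\mathcal F$ is regular at both $z_1$ and $z_2$. A reducible $\mathcal F$ would then have two factors, one singular at each $z_i$. This would give an invariant line in $V_s(\mathcal F)$ on a finite cover, contrary to assumption 3. ∎

## 3. Construction of Algebraic SFITs. The Higher Order Sixth Painlevé Equations

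Fix $k\ge11$ and an integer $b$ coprime to $k$ with $k/2<b<2k/3$. One can take $b=(k+1)/2$ for odd $k$, $b=k/2+1$ for $k\equiv0\pmod 4$, and $b=k/2+2$ for $k\equiv2\pmod4$.

**Theorem 1.** *For every $u\in\mathbb C\setminus\mathbb Q$, the construction below gives an algebraic solution of the Fuji–Suzuki–Tsuda system in dimension $k$. This solution, and each of its Bäcklund transforms, has the following properties.*

1. *Its matrix dimension is at least $k$.*
2. *The identity component of the Zariski closure of its monodromy group acts irreducibly. In particular, the monodromy is neither projectively finite nor imprimitive.*
3. *It is not an $RS$-transform of any fixed Fuchsian system, hypergeometric or not.*

### The Heun equation

Put $a=2k-3b$, so that $0<a<b$ and $a+b$ is even. Put

$$\alpha=as+u,\qquad\beta=bs,\qquad\sigma=\tfrac32(\alpha+\beta).$$

The numbers $\alpha$ and $\beta$ are never both rational. We start from a cubic $R$-transformation (cf. [VF]):

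$$J=\frac{x^2(9-x)}{27(x-1)},\qquad 1-J=\frac{(x-3)^3}{27(x-1)},$$

$$f=(1-x)^{-\rho}\,{}_2F_1(\rho,\rho+\beta;1-\alpha;J),\qquad \rho=\frac{1-\sigma}3 .$$

The hypergeometric equation has exponent differences $\alpha,\beta,1/3$. Write $\Pi=x(x-1)(x-9)$. The local exponents and the value $f'(0)=\rho$ give

$$\Pi\Big[f''+\Big(\frac{1-2\alpha}{x}+\frac{1-\beta}{x-1}+\frac{1-\alpha}{x-9}\Big)f'\Big]+(1-\sigma)\big[(1-\sigma+2\beta)x-3(1-2\alpha)\big]f=0.\tag{5}$$

Apply the Euler transformation $v=\partial_x^\sigma f$. In Leibniz's rule the coefficient of $\partial_x^{-1}v$ is $\sigma(\sigma-1)(2\sigma-3\alpha-3\beta)=0$. What remains is

$$v''+\sum_{i=0,1,9}\frac{1-\theta_i}{x-i}\,v'+\frac{(1+\sigma)(1+2\beta)(x-3)}{\Pi}\,v=0.\tag{6}$$

Its exponents at infinity are $1+\sigma$ and $1+2\beta$, and its exponent differences are

$$\theta_0=\frac{\alpha-3\beta}2,\quad\theta_1=-\frac{3\alpha+\beta}2,\quad\theta_9=-\frac{\alpha+3\beta}2,\quad\theta_\infty=\frac{3\alpha-\beta}2 .$$

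Their slopes in $s$ are $k-3b$, $4b-3k$, $-k$ and $3k-5b$. Up to sign, the half-sums $\frac12(\pm\theta_0\pm\theta_1\pm\theta_9\pm\theta_\infty)$ are

$$\alpha,\quad2\alpha,\quad\beta,\quad2\beta,\quad\tfrac12(\alpha\pm\beta),\quad\tfrac32(\alpha\pm\beta).\tag{7}$$

All of these have non-zero slope.

Call $s$ *exceptional* if

$$\alpha\in\tfrac12+\mathbb Z,\quad\text{or}\quad\beta\in\tfrac12+\mathbb Z,\quad\text{or}\quad\alpha\pm\beta\pm\tfrac13\in1+2\mathbb Z.$$

There are $a+b+(a+b)+(b-a)=2k$ exceptional classes modulo $\mathbb Z$. On each of them all the $\theta_i$ are irrational.

For every other $s$, equation (5) is irreducible and has no scalar local monodromy. Its middle convolution with parameter $e^{-2\pi i\sigma}$ is then irreducible of rank two, has pseudo-reflections at $0,1,9$, and depends continuously on $s$ [Ka, DR].

For generic $s$ this convolution is the monodromy of (6); see [Ta]. By continuity of traces, the same holds for all non-exceptional $s$. The monodromy of (6) thus has period $1$ in $s$. For generic $s$ it is Zariski dense in $PGL_2$, since it is irreducible and all four exponent differences are irrational.

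**Lemma 3.** *Let $\mathcal F$ be an irreducible algebraic solution of dimension $r$. Suppose that its Mellin family is projectively equivalent to (6) on a finite cover, up to $s\mapsto\pm s+s_0$. Suppose also that $x=9$ lies over $w=0$ or $w=\infty$. Then $r\ge k$.*

*Proof.* There are $k$ classes of $s$ with $\theta_9\in\mathbb Z$, and none is exceptional. For these, (6) is irreducible and has a non-trivial unipotent monodromy at $x=9$. It is therefore Zariski dense and is determined projectively by its traces. So the Mellin family has non-diagonalizable local monodromy there for $k$ classes of $s$.

On the other hand, cut $\mathbb C^*$ along a circle $|\lambda|=\mathrm{const}$ separating $z_1$ from $z_2$. Outside at most $r$ classes of $s$, the system $\mathcal F\otimes\lambda^s$ has no cohomology on this circle. The Mayer–Vietoris sequence then splits $V_s(\mathcal F)$ into two lines, and the local monodromy preserves both. ∎

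### The contiguity relation

For $Y=(v,\ v'/(1+2\beta))^T$, equation (6) becomes a system which is linear in $s$:

$$\dot Y=\mathcal A(s)Y,\qquad\mathcal A(s)=\begin{pmatrix}0&1+2\beta\\[2pt]-\dfrac{(1+\sigma)(x-3)}{\Pi}&-\displaystyle\sum_i\frac{1-\theta_i}{x-i}\end{pmatrix}=sL+L_0.\tag{8}$$

By periodicity, for generic $s$ the systems at $s$ and $s-1$ are related by a rational gauge transformation. Its poles lie at the singular points, and their orders are bounded independently of $s$. Hence the linear problem

$$\dot N=\mathcal A(s-1)N-N\mathcal A(s)\tag{9}$$

has an invertible solution over $\mathbb C(x,s)$. Normalize it as

$$N=N_0s^m+\dots\in gl_2(\mathbb C(x)[s]),$$

with coprime entries.

Let $\Delta$ be the discriminant of $L$. The form $\sqrt\Delta\,dx$ has simple poles, whose residues are the slopes of the $\theta_i$ up to sign. By (7) no signed sum of these vanishes, so $\Delta$ is not a square in $\mathbb C(x)$.

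Put $K=\mathbb C(x,\sqrt\Delta)$ and pass to a basis of two conjugate eigenvectors of $L$. Then $\mathcal A=sE+F$ with $E$ diagonal.

The two leading terms of (9) show that $N_0$ is diagonal and that $\dot N_0=-EN_0$. Its entries are conjugate, so neither is zero. Define $Z=N_0^{-1}$. Then $d\log w=\pm\sqrt\Delta\,dx$. In particular $w$ is not constant, and it has a zero or a pole above $x=9$.

Taking determinants in (9), we find

$$\det(ZN)=\prod_{j=1}^{2m}(s-s_j)$$

with constant $s_j$.

**Lemma 4.** *The $s_j$ are exceptional and pairwise distinct modulo $\mathbb Z$. In particular $m\le k$.*

*Proof.* The matrix $N(s_j)$ has rank one. Its kernel is an invariant line of (8) at $s_j$, and its image is an invariant line at $s_j-1$. Thus $s_j$ is exceptional.

An invariant line selects one of the two exponents of (6) at each singular point. Call this choice its type $\epsilon$, and let $n_\epsilon(s)$ be minus the sum of the selected exponents. By (7), $n_\epsilon$ is a non-constant affine function of $s$. For the opposite type $\bar\epsilon$, Fuchs' relation gives $n_\epsilon+n_{\bar\epsilon}=-2$.

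Within one exceptional class only two opposite types can occur, by periodicity. The kernel and the image of $N(s_j)$ have opposite types.

If $1+2\beta\neq0$, a line of type $\epsilon$ is spanned by a solution of (6) which is a product of powers and a polynomial of degree $n_\epsilon(s)$. Hence $n_\epsilon(s)\ge0$.

If $1+2\beta=0$, the line $\{v=0\}$ is invariant and has $n_\epsilon=-2$. It is the only invariant line. Indeed, any other would give a rational, hence polynomial, solution of

$$\Pi y'+Qy=-(1+\sigma)(x-3),$$

where $Q$ is quadratic with irrational leading coefficient. The degrees rule this out.

In both cases, the points of a class at which $\epsilon$ occurs all lie on one side of those at which $\bar\epsilon$ occurs. So each class contains at most one zero of $\det N$.

Suppose such a zero were multiple. The kernel of $N$ modulo $(s-s_j)^2$ would be a free invariant module of rank one. The residue theorem would then make $n_\epsilon(s)$ constant modulo $(s-s_j)^2$, which is false. ∎

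### The solution

Let $p(s)$ be a monic polynomial of degree $m$ with distinct constant roots, and put

$$G=ZN/p.$$

Then $G(\infty)=1$ and $G$ satisfies (3). Expanding $G$ in partial fractions and factoring its residues gives a minimal triple with diagonal $A_0$. By Proposition 1, it is an algebraic solution.

Conjugation in $K$ exchanges the constants $\mu_1$ and $\mu_2$, so they have a common value $\mu$. Moreover,

$$\det G=\frac{\det(s+A_0+BC)}{\det(s+A_0)}=1+\frac{2\mu}s+\dots$$

First choose the roots of $p$ generically. The dimension is then $2m$, and Lemmas 2 and 3 give $2m\ge k$. At most $a+b<k$ exceptional classes are congruent to one another modulo $\mathbb Q$. So the $s_j$ are not all congruent modulo $\mathbb Q$.

We can therefore choose a set $I$ of $m$ indices for which

$$2\mu=\sum_{j\in I}s_j-\sum_{j\notin I}s_j$$

is irrational. Take $p=\prod_{j\in I}(s-s_j)$. All residues of $G$ now have rank one, so the dimension is $m$.

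The eigenvalues of $A_0$ are the $-s_j$ with $j\in I$, and those of $A_0+BC$ are the $-s_j$ with $j\notin I$. Lemmas 2 and 3 give $m\ge k$, so $m=k$ by Lemma 4.

This is the solution of Theorem 1. Lemma 3 also proves property 1 for all its Bäcklund transforms.

## 4. Monodromy of the Algebraic Solutions

Let $\mathcal F$ be any of these Bäcklund transforms. Denote its dimension by $r\ge11$ and its monodromy group by $\Gamma$. We pass freely to finite covers of the $x$-line; this multiplies the local exponents of (6) by integers.

### Proof of property 2

*The group $\Gamma$ is not projectively finite.* Otherwise it becomes finite after multiplication by a power of $\lambda$. For rational $s$, the space $V_s(\mathcal F)$ then lies in the cohomology of an algebraic family of curves, so its local monodromies are quasi-unipotent. Thus all the $\theta_i$ are rational at some value of $s$. Then $\alpha$ and $\beta$ are both rational, which is impossible.

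*The group $\Gamma$ is primitive.* Suppose that it permutes transitively the summands of a non-trivial decomposition. A pseudo-reflection can move a summand only if that summand is a line. There are two cases.

**(a)** Both pseudo-reflections preserve every summand. Then $\mathcal F$ is a direct image under $\lambda\mapsto\lambda^d$ with $d>1$, and $V_s(\mathcal F)$ has period $1/d$ in $s$.

By Zariski density, this projective periodicity descends from the finite cover to the $x$-line. Hence $d$ divides the slopes $k$, $k-3b$ and $4b-3k$. This contradicts $\gcd(k,b)=1$.

**(b)** The summands are lines. Then $\mathcal F$ is the direct image of a rank one system on a cover of genus $g$. The space $V_s(\mathcal F)$ is the cohomology of a rank one system on this cover with $n\ge2$ points removed, and $2g-2+n=2$.

If $(g,n)=(0,4)$, the Mellin family is a pull-back of a hypergeometric system. Its exponent differences then lie on at most three lines of the $\mathbb Q$-vector space $\mathbb C/\mathbb Q$. But for generic $s$ the four $\theta_i$ span four different lines.

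If $(g,n)=(1,2)$, the cover is totally ramified over $0$ and $\infty$. After multiplication by a power of $\lambda$, the rank one system extends to the whole elliptic curve.

The modulus of this curve must vary. Otherwise there are only finitely many such covers up to scaling of $\lambda$, and $w$ is constant. The character of the rank one system therefore has a finite orbit under a finite index subgroup of $SL_2(\mathbb Z)$, so it is torsion. Then $\Gamma$ is projectively finite, which we have excluded.

*Conclusion.* By Clifford's theorem we have $\mathbb C^r=U_1\otimes U_2$, where the identity component acts irreducibly on $U_1$ and $\Gamma$ acts by tensor products. Here $\dim U_1\ge2$, because $\Gamma$ is projectively infinite. A tensor product of two operators, each of dimension at least two, is never a pseudo-reflection. Hence $\dim U_2=1$. ∎

### Proof of property 3

Suppose that, up to a rank one factor, $\mathcal F$ is the pull-back of a fixed system $\mathcal X$ by a family of rational maps of degree $D$. Since $w$ varies, a general map of the family has a critical point over a regular point of $\mathcal X$.

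We first bound $D$ by the orbifold count used in [D]. Give each point of the base the projective order of its local monodromy. By property 2 this orbifold is hyperbolic, so $\chi_{\rm orb}\le-1/42$.

The source has four singular points, and the extra critical point contributes at least $1$. The Riemann–Hurwitz formula therefore gives $D\chi_{\rm orb}\ge-2+1$. Hence $D\le42$.

Next, let $\chi(\mathcal M)$ denote the Euler characteristic on $\mathbb P^1$ of the direct image of a local system $\mathcal M$. Let $\mathfrak z(\gamma)$ be the dimension of the centralizer of a matrix $\gamma$. Then

$$\chi(\mathrm{End}\,\mathcal F)=D\,\chi(\mathrm{End}\,\mathcal X)-\sum\big(e\,\mathfrak z(\gamma)-\mathfrak z(\gamma^e)\big).$$

The sum runs over the points of the source, $e$ is the ramification index, and $\gamma$ is the local monodromy at the image point.

Each summand is non-negative. Indeed, the centralizer of $\gamma^e$ is the sum of the $e$ spaces $\{X:\gamma X=\zeta X\gamma\}$ with $\zeta^e=1$, and each has dimension at most $\mathfrak z(\gamma)$.

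The extra critical point contributes at least $r^2$. Also $\chi(\mathrm{End}\,\mathcal X)\le2$, since $\mathcal X$ is irreducible. Hence

$$\chi(\mathrm{End}\,\mathcal F)\le84-r^2.$$

On the other hand, the two pseudo-reflections give

$$\chi(\mathrm{End}\,\mathcal F)\ge-2r^2+2\big((r-1)^2+1\big)+2r=4-2r .$$

So $r^2-2r\le80$, that is, $r\le10$. This contradiction completes the proof of Theorem 1. ∎

## 5. A Special Point beyond $RS_4(3)$

A Heun equation is a point of Okamoto's space of initial conditions [Ta], so it determines a solution of $P_6$. For the special points of [K], the Heun equation is a pull-back with a free parameter, and its monodromy is elementary in that parameter. The next family has the same property without being a pull-back. It was suggested by applying Proposition 1 to Boalch's Klein solution [B], although the proof does not use that solution.

**Theorem 2.** *Let $t^2-t+16=0$, and consider*

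$$y''+\Big(\frac{\kappa+\frac12}{x}+\frac{\kappa+\frac12}{x-1}+\frac{\frac32\kappa}{x-t}\Big)y'+\frac{(7\kappa-1)\big[(21\kappa+3)x-3t-(8+5t)\kappa\big]}{48\,x(x-1)(x-t)}\,y=0.\tag{10}$$

1. *All monodromy traces of (10) are Laurent polynomials in $e^{\pi i\kappa/n}$, for a fixed integer $n$.*
2. *For $\kappa\notin\mathbb Q$, the corresponding solution of $P_6$ is neither algebraic nor of Riccati type. Moreover, none of its Okamoto transforms is an $RS$-transform of a hypergeometric equation at this point.*

*Proof of 1.* Let $c^2-c+2=0$ and $t=2-3c=c^4$. Klein's reflection group $G_{24}$ has the 21 mirrors

$$X_i=0,\qquad X_i=\pm X_j,\qquad X_i\pm X_j\pm cX_l=0.$$

For a mirror $\ell=0$, let $\nu_\ell$ be the normal vector with $\ell(\nu_\ell)=1$. The Dunkl system

$$\partial_\xi\partial_\eta\Phi=-\kappa\sum_\ell\frac{\ell(\xi)\ell(\eta)}{\ell}\,\partial_{\nu_\ell}\Phi\qquad(\xi,\eta\in\mathbb C^3)$$

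is integrable [CHL]. For generic $\kappa$, its solutions which are homogeneous of degree $h=1-7\kappa$ form a three-dimensional space. The braid group acts on this space through the Hecke algebra with relation $(T-1)(T+q)=0$, where $q=e^{-\pi i\kappa}$ [BMR].

The solutions holomorphic along $X_3=0$ form the plane $\ker(T-1)$. They are even in $X_3$. Following [CHL], we restrict them to this mirror, which replaces each $\nu_\ell$ by its orthogonal projection.

The four lines $X_1=0$, $X_2=0$, $X_1=\pm X_2$ then receive weight $2\kappa$. The four lines $X_1=\pm c^{\pm1}X_2$ receive weight $3\kappa/2$. For $\Phi=X_2^h\varphi(\zeta)$ with $\zeta=X_1/X_2$, we obtain

$$\varphi''+\kappa\Big(\frac2\zeta+\frac{4\zeta}{\zeta^2-1}+\frac{3\zeta}{\zeta^2-c^2}+\frac{3\zeta}{\zeta^2-c^{-2}}\Big)\varphi'=h\kappa\Big(\frac2{\zeta^2-1}+\frac2{\zeta^2-c^2}+\frac1{\zeta^2-c^{-2}}\Big)\varphi .$$

The Dunkl system is invariant under signed permutations of $X_1,X_2$. Therefore $y=(1+\zeta^2)^{-h/2}\varphi$ satisfies a Heun equation in

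$$x=\frac{4\zeta^2}{(1+\zeta^2)^2}.$$

Its singular points are $0$, $1$, $\infty$ and $4c^2/(1+c^2)^2=t$, and its exponents are those of (10). The expansion

$$\varphi=1+\frac{h\kappa(1-c)}{4+8\kappa}\,\zeta^2+\dots$$

gives the accessory parameter in (10).

As an independent check, take $\kappa=-3/7$. Then $y=x-(4-t)/7$ solves (10) exactly when $t^2-t+16=0$.

A loop in the $x$-plane lifts to a braid $\delta$ commuting with $T$. Up to an integer power of $e^{\pi ih}$, its trace for (10) equals

$$\frac{\mathrm{tr}\big(\delta(T+q)\big)}{1+q}.\tag{11}$$

The Hecke algebra is a finitely generated module over $\mathbb C[q^{\pm1}]$ [MP], so (11) is algebraic in $q$. It is also entire in $\kappa$. Hence it is a Laurent polynomial in a root of $q$. Finitely many traces generate all the others, so one $n$ serves for all.

*Proof of 2.* The exponent differences of (10) are $\frac12-\kappa$, $\frac12-\kappa$, $1-\frac32\kappa$ and $\frac12$. Modulo $\mathbb Q$, and up to signs and order, those of any Okamoto transform are proportional to

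$$(2,2,3,0)\quad\text{or}\quad(7,3,3,1).\tag{12}$$

No exponent difference and no signed half-sum of them is an integer. So all the transforms have irreducible monodromy, and there are no Riccati solutions [W]. At least three exponent differences are irrational, so the monodromy is not dihedral.

By [LT], an algebraic solution with an irrational exponent would now belong to one of three families. Modulo $\mathbb Q$, their exponents have the shapes $(\theta,\theta,\theta',\theta')$, $(2\theta,\theta,\theta,0)$ and $(\theta,\theta,\theta,0)$. None of these occurs in (12).

Suppose that some transform is a pull-back of degree $D$. At least $D+2$ points lie over the three singular points of the hypergeometric equation. Call such a singular point *irrational* if its exponent difference is irrational. All points above it are singular, and their ramification indices are proportional to the corresponding entries of (12). We distinguish three cases.

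*One irrational point.* Let $n_1,n_2$ be the projective orders at the other two points. Since the monodromy is not dihedral, $1/n_1+1/n_2\le5/6$. Hence $D+2\le4+5D/6$, so $D\le12$.

The pattern $(7,3,3,1)$ needs $14\mid D$, and is excluded. The pattern $(2,2,3,0)$ needs $D=7$. One of the two remaining fibres has no singular point, so its order is $7$. The number of points is then at most $4+3+1<9$, which is too few.

*Two irrational points.* Now $D+2\le4+D/2$, so $D\le4$. The entries $7,3,3,1$ cannot be divided between two fibres of such a degree.

For $(2,2,3,0)$ the division must be $\{2,2\},\{3\}$, so $D$ is even. The fourth singular point gives $D+2\le4+(D-1)/2$. Hence $D=2$.

*Three irrational points.* Here $D+2\le4$, and again $D=2$.

Whenever $D=2$, both critical values are singular points of the hypergeometric equation. The four singular points upstairs are then harmonic, so $t\in\{-1,\frac12,2\}$. None of these numbers solves $t^2-t+16=0$. ∎
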